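\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{The Critical Action in Discrete Space-Time -- \\
Asymptotics and Structure of Minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Def.}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newcommand{\Proof}{\noindent{\em{Proof. }}}
\newcommand{\QED}{\ \hfill \rule{2mm}{2.25mm} \par\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Act}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pf}{\mathcal{P}^f}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

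\begin{document}
\maketitle

\begin{abstract}
We determine the minimal critical action of $f$ particles on $m$ space-time points
asymptotically for large~$f$, with the exact constant, for $m$ up to
$\exp(o(f^{1/3}))$, and we describe the minimizers to leading order.
For the causal action principle on measures we show that the minimal action is at most
$\exp(-cf^{1/3})$ and that minimizing space-times have no parametrization of bounded
dimension with polynomially bounded Lipschitz constant.
\end{abstract}

In~\cite{discrete}, Finster proved existence theorems for a variational principle
which describes $f$ particles in a space-time of $m$ points. He singled out the
regime $1 \ll f \ll m$ as the most interesting one, and he left open both the size of the
minimal action and the form of the minimizers. The hope, going back to~\cite{PFP},
is that large minimizers resemble a Lorentzian manifold. In spin dimension $(1,1)$,
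the estimates of~\cite{discrete} place the minimal critical action between
$f^4/(256m^3)$ and $f^3/(2m^2)$.

We show that in spin dimension $(n,n)$ the minimal critical action is asymptotic to
$f^4/(2n^3m^3)$, even when $m$ grows much faster than every power of~$f$.
For a minimizer, the interaction between distinct points makes up a vanishing fraction of
the action. When the number of points is left free, as in the causal action
principle of~\cite{continuum}, minimizers use stretched-exponentially many well-separated points.
In a precise sense they are therefore not four-dimensional.
These results rest on a construction of $\exp(cf^{1/3})$ mutually spacelike points,
each of which has almost the least possible self-interaction.

Section~\ref{sec1} recalls the setting. The results are stated in Section~\ref{sec2}
and compared with earlier work in Section~\ref{sec3}. We prove the lower bounds
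in Section~\ref{sec4} and give the constructions in Sections~\ref{sec5}--\ref{sec7}.
Section~\ref{sec8} treats general measures.

\section{Discrete Space-Time and the Local Correlation Matrices} \label{sec1}
Let $M$ be a set of $m$ points. Let $(H, \langle .|. \rangle)$ be the orthogonal sum of
complex indefinite inner product spaces $E_x(H)$, $x \in M$, each of signature $(n,n)$,
where the $E_x$ denote the corresponding projectors.
A {\em fermionic projector} is a symmetric idempotent operator $P$ on $H$ whose image
is negative definite and has dimension~$f$. The larger class $\Pf$ consists of the
symmetric operators of trace $f$ and rank at most $f$ with
$\langle u | Pu \rangle \leq 0$ for all~$u$.

Let $\lambda_1, \ldots, \lambda_{2n}$ be the eigenvalues of the closed chain
$A_{xy} = E_x P E_y P E_x$ on $E_x(H)$. Eigenvalues are always counted with algebraic
multiplicity. The critical Lagrangian and the critical action are
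\beq \label{Ldef}
\Lag[A_{xy}] = \frac{1}{2n} \sum_{i<j} \big( |\lambda_i| - |\lambda_j| \big)^2 \:, \qquad
\Act[P] = \sum_{x,y \in M} \Lag[A_{xy}] \:.
\eeq
As in~\cite[Section~5]{discrete}, we write $I(f,m)$ for the infimum of $\Act$ on $\Pf$ and
$J(f,m)$ for its infimum on the fermionic projectors. Thus $I \leq J$.
Fermionic projectors exist only if $m \geq f/n$.
The infimum $I(f,m)$ is attained~\cite[Theorem~2.9]{discrete}.

It is convenient to work with matrices on $\C^f$, as in~\cite{small, continuum}.
We denote the Euclidean scalar product by $(.|.)$, the corresponding adjoint by a dagger,
and the operator and Hilbert--Schmidt norms by $\|.\|$ and $\|.\|_\HS$.
Let $\F$ be the set of Hermitian $f \times f$-matrices with at most $n$ positive and at
most $n$ negative eigenvalues. These are exactly the matrices
\beq \label{Xrep}
X = \Psi \sigma \Psi^\dagger \qquad \text{with} \qquad
\Psi \in \C^{f \times 2n}\:, \quad \sigma = \diag(\1_n, -\1_n) \:.
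\eeq
For $X, Y \in \F$, let $\lambda_1, \ldots, \lambda_{2n}$ be the non-zero eigenvalues of $XY$,
filled up with zeros. We define $\Lag(X,Y)$ by the formula in~\eqref{Ldef} and set
$|XY| = \sum_i |\lambda_i|$. If $Y = \Psi' \sigma \Psi'^\dagger$, then the $\lambda_i$ are the
eigenvalues of
\beq \label{Gdef}
\sigma G \sigma G^\dagger \:, \qquad \text{where} \quad G = \Psi^\dagger \Psi' \:.
\eeq
We call $X$ and $Y$ {\em spacelike separated} if the $\lambda_i$ are all non-real and
have the same absolute value. In this case $\Lag(X,Y)=0$.

\begin{Lemma} \label{lemmacorr}
To every $P \in \Pf$ there corresponds a family $(F_x)_{x \in M}$ in $\F$ with
$\sum_x \Tr F_x = f$, such that $\Lag[A_{xy}] = \Lag(F_x, F_y)$ and such that $E_x P E_x$ and $F_x$
have the same non-zero eigenvalues. Every family in $\F$ of total trace $f$ arises in this way.
If $\sum_x F_x = \1$, it arises from a fermionic projector.
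\end{Lemma}
\Proof For a linear map $\psi : \C^f \to H$ with adjoint $\psi^*$, set
$\psi_x = E_x \psi$, $P = -\psi \psi^*$ and $F_x = -\psi_x^* \psi_x$.
Every $P \in \Pf$ has this form, because $-\langle .|P. \rangle$ is a positive
semi-definite form of rank at most~$f$. By~\eqref{Xrep}, every family in $\F$ has this form
as well. We have $E_x P E_x = -\psi_x \psi_x^*$ and
$A_{xy} = \psi_x \psi_y^* \psi_y \psi_x^*$. The claims on traces and eigenvalues
follow by cyclically permuting the factors. If $\sum_x F_x = \1$, then $\psi^* \psi = -\1$.
Hence $P$ is the projector onto the negative definite subspace $\psi(\C^f)$.
\QED

\section{Statement of the Main Results} \label{sec2}
The number $n \geq 1$ is fixed throughout. The letters $c$ and $C$ denote positive
constants which depend only on $n$ and may change from line to line.
We always assume that $f$ is sufficiently large in terms of~$n$. We set
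\[ S_0 = \frac{f^4}{2\,n^3\,m^3} \:. \]

\begin{Thm} \label{thm1}
For every $m$ we have $I(f,m) \geq S_0$. If $n$ divides $f$, then
\beq \label{upper}
J(f,m) \;\leq\; S_0 \left( 1 + C\: \frac{(\log m)^{3/2}}{\sqrt{f}} \right)
\qquad \text{for} \quad \frac{f}{n} \leq m \leq \exp(c f^{1/3}) \:.
\eeq
The same upper bound holds for $I(f,m)$ without the divisibility assumption. Moreover,
\beq \label{second}
I(f,m) \;\geq\; S_0 \left( 1 + c\: \sqrt{\frac{\log m}{f \log f}}\, \right)
\qquad \text{for} \quad f^3 \leq m \leq e^f \:.
\eeq
\end{Thm}
Thus the minimal action is $(1+o(1))\,S_0$ whenever $m \geq f/n$ and $\log m = o(f^{1/3})$.
For $f^3 \leq m \leq \exp(f^{o(1)})$, the relative correction is $f^{-1/2+o(1)}$.
In the range where the first of these statements holds, the next theorem describes the
minimizers to leading order.

\begin{Thm} \label{thm2}
Suppose that $P \in \Pf$ and $\Act[P] \leq (1+\eta)\, S_0$. Write the eigenvalues of
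$\frac{nm}{f} E_x P E_x$ on $E_x(H)$ as $a_1(x), \ldots, a_n(x)$ and
$-b_1(x), \ldots, -b_n(x)$ with $a_i(x), b_j(x) \geq 0$. Then
\begin{align}
\sum_{x \neq y} \Lag[A_{xy}] &\;\leq\; \eta\, S_0 \:, \label{offdiag} \\
\frac{1}{n^2 m} \sum_{x \in M} \sum_{i,j=1}^n
\min \Big( 1,\: (a_i(x)-1)^2 + b_j(x) \Big) &\;\leq\; 6 \eta \:. \label{local}
\end{align}
\end{Thm}
In the range of~\eqref{upper}, this applies with $\eta = C (\log m)^{3/2} f^{-1/2}$ to
every minimizer in~$\Pf$. If $n$ divides $f$, it also applies eventually along every minimal sequence of
fermionic projectors. As $\eta \to 0$, the local trace becomes equidistributed on
almost all points, and almost all of the action comes from the terms with $x=y$.

Some restriction on $m$ is necessary in~\eqref{upper}. Nevertheless, the exponent of $m$
is asymptotically correct for all~$m$.
\begin{Thm} \label{thm3}
If $n$ divides $f$, then for every $m \geq f/n$,
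\[ c\, m^{c/f}\, S_0 \;\leq\; I(f,m) \;\leq\; J(f,m) \;\leq\;
C\, m^{C f^{-1/3} \log f}\, S_0 \:. \]
Both bounds hold for $I(f,m)$ without the divisibility assumption.
\end{Thm}
Hence the minimal action is $f^4 m^{-3+o(1)}$ as $f \to \infty$, uniformly in $m \geq f/n$.

Finally, we let the variational principle choose the number of points.
For a Borel probability measure $\rho$ on $\F$ we set
\[ \Act[\rho] = \iint \Lag(X,Y)\: d\rho(X)\, d\rho(Y) \:, \qquad
\T[\rho] = \iint |XY|^2\: d\rho(X)\, d\rho(Y) \:. \]
Given $\kappa>0$, we call $\rho$ {\em admissible} if $\int \Tr X\, d\rho = 1$ and
$\T[\rho] \leq \kappa$. The {\em causal action principle} is to minimize $\Act$ among the admissible
measures; its existence theory is developed in~\cite[Chapter~2]{continuum}.
Space-time is now the support of~$\rho$. We denote the infimum by $\Act_{\min}(f,\kappa)$.

\begin{Thm} \label{thm4}
Set $\Lambda = f^{1/3} \min(1,\kappa)^{1/6}$ and assume that $\Lambda \geq C \log(f+\kappa)$.
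Then
\beq \label{stretched}
(f+\kappa)^{-Cf} \;\leq\; \Act_{\min}(f,\kappa) \;\leq\; e^{-2c\Lambda} \:.
\eeq
Let $\rho$ be admissible with $\Act[\rho] \leq e^{-2c\Lambda}$, for example a minimizer.
Then at least $e^{c \Lambda}$ sets of diameter at most $1/(16n^2)$ are needed to cover its support.
In particular, if the support lies in the image of a map $[0,1]^D \to \F$ with
Lipschitz constant $\ell \geq 1$ (for the maximum norm and the operator norm), then
\beq \label{dim}
D\, \log (17 n^2 \ell) \;\geq\; c\, \Lambda \:.
\eeq
\end{Thm}
Admissible measures exist only if $\kappa \geq (nf)^{-2}$ (see Section~\ref{sec8}).
The theorem applies as soon as $\kappa$ exceeds this value by a factor $C (\log f)^6$,
and up to $\kappa = \exp(cf^{1/3})$.
For fixed $\kappa$ and for $\ell$ bounded by a power of $f$, the dimension $D$ must be at least of
order $f^{1/3}/\log f$. For instance, suppose that $\Psi$ in~\eqref{Xrep} is built from plane waves on
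a four-dimensional unit box, with frequencies and amplitudes bounded by a power of~$f$.
For large $f$, no measure on the resulting space-time is a minimizer.

\section{Discussion} \label{sec3}
The earlier bounds quoted in the introduction are Corollary~4.4 and Example~3.3
of~\cite{discrete}. Small systems were studied in~\cite{small}. For prescribed eigenvalues,
it was shown in~\cite{support, sphere} that minimizing measures have singular support under suitable
assumptions. The closest earlier work is~\cite{numerics}, which treats large $m$
numerically for $f \leq 4$, and large $f$ for fixed~$m$. In the latter regime the $F_x$ can have
orthogonal images. The inequality $I \geq S_0$ is elementary, and we claim no novelty for it.
What is new is that it remains asymptotically sharp for superpolynomially many points.

This is an effect of the indefinite inner product. To see why, take $n=1$. If all the $F_x$ are
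positive semi-definite, then $\Lag(F_x,F_y) = \frac{1}{2} (\Tr F_x F_y)^2$, and the
inequality~\eqref{Tlower} below gives $\Act \geq f^2/(2m^2)$. This exceeds $S_0$ by the
factor $m/f^2$. On the other hand, by~\eqref{local} the negative eigenvalues of an almost minimizer
must be small. Our construction adds to each matrix of a rank one family a small
{\em traceless} matrix. The rank one matrices carry the trace and have almost
orthogonal images. The traceless matrices are strongly correlated, so that they control the
spectrum of $F_x F_y$ for $x \neq y$. They are chosen to make this spectrum non-real.

For this we need $m$ unit vectors whose mutual scalar products have imaginary parts bounded
away from zero. A margin of order $1/\log m$ is possible in dimension $C(\log m)^3$.
This fact is a variant of two known results: the logarithmic growth of triangular
truncation~\cite{KP} and the upper bound on the approximate rank of the triangular
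matrix~\cite{ALSV}. We prove the version we need in Lemma~\ref{lemmamargin}.
The idea in Section~\ref{sec7} of amplifying a gain by a self-similar construction
was used for a problem on points and lines in~\cite{LZ}. The estimates with tensor powers in
Sections~\ref{sec4} and~\ref{sec8} follow the method of the Welch bound~\cite{Welch}.

Several questions remain open. Our results locate the breakdown of the formula
$I \sim S_0$ between $\log m \approx f^{1/3}$ and $\log m \approx f$, but they do not give the exact
exponent. The same gap appears in~\eqref{stretched}. We do not decide whether $J(f,m)$ is always
attained. Also, our results concern global minimizers of finite volume in finite dimension. They
make no statement on other critical points.

We will use two standard facts. First, if $N$ is a normal matrix, every eigenvalue of
$N+E$ lies within distance $\|E\|$ of the spectrum of~$N$. Second, Hoeffding's
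inequality~\cite{Hoeffding} states that for independent real random variables with
$|Y_j| \leq c_j$,
\[ \mathrm{Prob} \Big( \Big| \sum_j (Y_j - \mathbb{E} Y_j) \Big| > t \Big) \;\leq\;
2 \exp \Big( -\frac{t^2}{2 \sum_j c_j^2} \Big) \:. \]
It also holds, with $c_j=1$, if the $Y_j$ are drawn without replacement from a
finite family of numbers in $[-1,1]$ (see~\cite[Section~6]{Hoeffding}).

\section{Lower Bounds for the Action} \label{sec4}
We begin with the diagonal terms.
\begin{Lemma} \label{lemmaelem}
For all $a, b \geq 0$,
\[ (a^2-b^2)^2 \;\geq\; 1 + 4\,(a-b-1) + \frac{1}{6}\, \min \big( 1,\: (a-1)^2+b \big) \:. \]
\end{Lemma}
\Proof Setting $t=a-b$, we have
\[ \varphi := (a^2-b^2)^2 - 1 - 4(t-1) = (t-1)^2 \big( (t+1)^2+2 \big) + 4ab\,t^2 \:. \]
If $|t-1| \geq 1/2$, then $\varphi \geq 1/2$. Otherwise $a \geq t \geq 1/2$, and so
$\varphi \geq 2(t-1)^2 + b/2$. For $b \geq 1$ this again gives $\varphi \geq 1/2$. For $b \leq 1$
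it gives $(a-1)^2+b \leq 2(t-1)^2+3b \leq 6 \varphi$.
\QED

\noindent {\em Proof of Theorem~\ref{thm2} and of the bound $I \geq S_0$.}
In $\Lag[A_{xx}]$ we keep only those terms which compare some $a_i$ with some~$b_j$. This gives
\[ \sum_{x} \Lag[A_{xx}] \;\geq\; S_0\; \frac{1}{n^2 m} \sum_{x,i,j}
\big( a_i(x)^2 - b_j(x)^2 \big)^2 \:. \]
Since $\Tr P = f$, the average of $a_i(x)-b_j(x)$ over $x,i,j$ equals one. Let $\Delta$ be
the left side of~\eqref{local}. Lemma~\ref{lemmaelem} yields
\[ \Act[P] \;\geq\; S_0 \Big( 1 + \frac{\Delta}{6} \Big) + \sum_{x \neq y} \Lag[A_{xy}] \:, \]
and all the claims follow.
\QED

To obtain~\eqref{second}, we show that the negative eigenvalues cannot be too small.
We write $X = X_+ - X_-$ for the decomposition into the positive and negative parts, and we
introduce the four non-negative kernels $p_{\pm \pm}(X,Y) = \Tr(X_\pm Y_\pm)$.
\begin{Lemma} \label{lemmapoint}
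On $\F \times \F$,
\[ p_{++} \;\leq\; 2\,p_{--} + 4\,(p_{+-} + p_{-+}) + C \sqrt{\Lag} \:. \]
\end{Lemma}
\Proof In~\eqref{Xrep} we choose $\Psi = (\Psi_+, \Psi_-)$ with
$X_\pm = \Psi_\pm \Psi_\pm^\dagger$, and likewise for~$Y$. Then the $p_{\pm \pm}$ are the squared
Hilbert--Schmidt norms of the four blocks of the matrix $G$ in~\eqref{Gdef}.
We have $\prod_i |\lambda_i| = |\det G|^2$ and
$\max |\lambda_i| - \min |\lambda_i| \leq \sqrt{2n \Lag}$. Hence
\[ p_{++} + p_{--} - p_{+-} - p_{-+} = \Tr(XY) \;\leq\; 2n\, |\det G|^{1/n} + C \sqrt{\Lag} \:. \]
The matrix $W = \diag(2^{-1/4} \1_n, 2^{1/4} \1_n)$ has determinant one. The inequality of the
arithmetic and geometric means gives
\[ 2n\, |\det G|^{1/n} \;\leq\; \|WGW\|_\HS^2 = \tfrac{1}{2}\, p_{++} + p_{+-} + p_{-+} + 2 p_{--} \:. \]
Combining the two inequalities gives the result.
\QED

\noindent {\em Proof of~\eqref{second}.}
Let $\Act[P] = (1+\eta) S_0$. We may assume that $\eta \leq 1/(48n^2)$, since otherwise the
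claim is trivial. Set $X_x = \frac{nm}{f} F_x$. By~\eqref{local} and Markov's inequality, at least
half of the points satisfy
\[ \tfrac{1}{2} \leq \|(X_x)_+\| \leq \tfrac{3}{2} \qquad \text{and} \qquad
\|(X_x)_-\| \leq 12 n^2 \eta \:. \]
Let $\nu$ be the distribution of $X_x$ when $x$ is chosen uniformly among these points. Then
$\Lag \leq C$ on the support of $\nu \times \nu$, and $\iint \Lag\, d\nu\, d\nu \leq C/m$.

We choose $k = \lfloor 2 \log m/(3 \log f) \rfloor$, so that $2 \leq k \leq f$. Denoting the norm of
$L^k(\nu \times \nu)$ by $\|.\|_k$, we obtain
\beq \label{small}
\| \sqrt{\Lag} \|_k \leq C m^{-1/k} \leq C f^{-3/2} \qquad \text{and} \qquad
\|p_{--}\|_k \leq C \eta^2 \:.
\eeq
The positive operators $B_\pm = \int X_\pm^{\otimes k}\, d\nu$ satisfy
$\|p_{\pm \pm}\|_k^k = \Tr (B_\pm B_\pm)$ for all four choices of signs.
By the Schwarz inequality, both $\|p_{+-}\|_k$ and $\|p_{-+}\|_k$ are at most
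$(\|p_{++}\|_k \|p_{--}\|_k)^{1/2}$. We take norms in Lemma~\ref{lemmapoint} and use
$8 \sqrt{st} \leq s/2 + 32t$. This gives
\beq \label{pbound}
\|p_{++}\|_k \;\leq\; 68\, \|p_{--}\|_k + C\, \| \sqrt{\Lag} \|_k \:.
\eeq

On the other hand, the trace of $B_+$ over the space of symmetric tensors is at least
$\int \|X_+\|^k\, d\nu \geq 2^{-k}$. This space has dimension $\binom{f+k-1}{k} \leq (2ef/k)^k$.
Therefore
\[ \|p_{++}\|_k^k = \Tr (B_+^2) \;\geq\; \Big( \frac{k}{8ef} \Big)^k \:. \]
Together with~\eqref{small} and~\eqref{pbound}, this shows that $\eta^2 \geq ck/f$ for large~$f$.
\QED

The remaining lower bounds come from the fact that nearby points always interact.
\begin{Lemma} \label{lemmanear}
If $X,Y \in \F$, $t = \Tr X > 0$ and $\|X-Y\| \leq t/(8n^2)$, then
$\Lag(X,Y) \geq t^2 \|X\|^2/(32 n^5)$.
\end{Lemma}
\Proof Let $V$ be a $2n$-dimensional subspace containing the image of~$X$. The $\lambda_i$ are the
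eigenvalues of $XY|_V = X^2|_V + X(Y-X)|_V$. Write the eigenvalues of $X|_V$ as $a_i$ and $-b_j$ with
$a_i, b_j \geq 0$ and $1 \leq i,j \leq n$. Then $\max a_i - \min b_j \geq t/n$. Thus the largest and the
smallest eigenvalue of $X^2|_V$ differ by at least $t \|X\|/n$. Hence two consecutive eigenvalues
are separated by a gap of length $g \geq t\|X\|/(2n^2)$.

The perturbation $X(Y-X)|_V$ has norm at most $g/4$. If it is switched on continuously, the
eigenvalues stay within distance $g/4$ of the spectrum of $X^2|_V$, and so none of them crosses the gap.
Consequently, two of the $|\lambda_i|$ differ by at least $g/2$, and $\Lag(X,Y) \geq g^2/(8n)$.
\QED

\begin{Prp} \label{prpcover}
Set $\Omega = \{X \in \F \,|\, \Tr X \geq 1/2\}$. Let $\rho$ be a probability measure on $\F$ with
$\int \Tr X\, d\rho = 1$ and $\int_\Omega \|X\|^2\, d\rho \leq B$, where $B \geq 2$.
\begin{description}
\item[(i)] If the support of $\rho$ is covered by $N$ sets of diameter at most $1/(16n^2)$, then
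$\Act[\rho] \geq c/(B^2 N)$.
\item[(ii)] $\Act[\rho] \geq B^{-Cf}$.
\end{description}
\end{Prp}
\Proof We have $1/2 \leq \int_\Omega \Tr X\, d\rho \leq n \sqrt{B \rho(\Omega)}$, and thus
$\rho(\Omega) \geq 1/(4n^2B)$. By Lemma~\ref{lemmanear}, $\Lag(X,Y) \geq c$ for all $X,Y \in \Omega$
of distance at most $1/(16n^2)$. Suppose that a subset of $\Omega$ of measure $\gamma$ is covered
by $N$ sets of at most this diameter. Then it can be partitioned into $N$ Borel sets $U_i$ of at
most the same diameter, and
\beq \label{cells}
\Act[\rho] \;\geq\; c \sum_i \rho(U_i)^2 \;\geq\; c\, \gamma^2/N \:.
\eeq
This proves {\bf (i)}. By Markov's inequality, the set $\Omega \cap \{\|X\| \leq 3nB\}$ has
measure at least $1/(8n^2B)$. Its elements have the form~\eqref{Xrep} with $\Psi$ in a Euclidean ball
of radius $C\sqrt{B}$ in $\R^{4nf}$. On this ball, the map $\Psi \mapsto X$ has Lipschitz constant
$C \sqrt{B}$. Hence~\eqref{cells} applies with $N \leq (CB)^{4nf}$, which proves {\bf (ii)}.
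\QED

\noindent {\em Proof of the lower bound in Theorem~\ref{thm3}.}
Let $\Act[P] = R\, S_0$, so that $R \geq 1$. Let $\rho$ be the distribution of $\frac{m}{f} F_x$ for
uniformly chosen $x \in M$. Then $\Act[\rho] = R/(2n^3m)$. Keeping only the terms with $x=y$, we get
$\int \Lag(X,X)\, d\rho \leq R$. By Lemma~\ref{lemmanear} with $Y=X$, we may apply
Proposition~\ref{prpcover} with $B=CR$. It follows that $R/m \geq (CR)^{-Cf}$, and thus
$R \geq c\, m^{c/f}$.
\QED

\section{Spacelike Separation with a Logarithmic Margin} \label{sec5}
All our constructions are carried out for $n=1$ on $\C^d$, where $d = \lfloor f/n \rfloor$.
This suffices for the following reason. Replacing $X$ by $X \otimes \1_n$ repeats every eigenvalue
$n$ times. It therefore multiplies $\Lag$ by $n$, and it preserves the condition
$\sum_x F_x = \1$. Since $n d^4/(2m^3) = S_0$ for $f=nd$, the upper bounds for $J$ follow from
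the case $n=1$. If $n$ does not divide $f$, we multiply the resulting projector of rank $nd$ by
$f/(nd)$. This gives an operator in $\Pf$. As the action is homogeneous of degree four,
the upper bounds for $I$ follow as well.

For a unit vector $h \in \C^r$ with $2r \leq d$, we define orthonormal vectors in $\C^d$ by
\beq \label{uv}
u(h) = \frac{1}{\sqrt{2}}\, (h, \overline{h}, 0) \:, \qquad
v(h) = \frac{1}{\sqrt{2}}\, (h, -\overline{h}, 0) \:.
\eeq
Let $\Psi(h)$ be the $d \times 2$-matrix with these columns. For two unit vectors,
\[ \Psi(h)^\dagger\, \Psi(h') = G(\zeta) :=
\begin{pmatrix} \re \zeta & i \im \zeta \\ i \im \zeta & \re \zeta \end{pmatrix}
\qquad \text{with} \quad \zeta = (h|h') \:. \]

\begin{Lemma} \label{lemmastable}
Let $X = \Psi \sigma \Psi^\dagger$ and $Y = \Psi' \sigma \Psi'^\dagger$ with
$\Psi^\dagger \Psi' = \beta\, (G(\zeta) + E)$, where $\beta>0$ and $|\zeta| \leq 1$. If
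$\re \zeta\, \im \zeta \neq 0$ and $\|E\| \leq \frac{1}{2} |\re \zeta\, \im \zeta|$, then
$X$ and $Y$ are spacelike separated, and $|XY| \leq 4 \beta^2$.
\end{Lemma}
\Proof We may take $\beta=1$. The matrix $G(\zeta)$ is normal with eigenvalues $\zeta$ and
$\overline{\zeta}$, and $\sigma G(\zeta) \sigma = G(\zeta)^\dagger$. Thus for $E=0$, the
matrix~\eqref{Gdef} is normal with eigenvalues $\zeta^2$ and $\overline{\zeta}^2$. These
have distance $2 |\re \zeta \im \zeta|$ from the real axis. The term $E$ changes the
matrix by at most $2\|E\| + \|E\|^2 \leq 3 \|E\|$ in norm, so both eigenvalues remain non-real.
Their sum $\Tr(XY)$ and their product $|\det \Psi^\dagger \Psi'|^2$ are real. Hence they are
complex conjugates. Finally, $|XY| \leq 2\, (1+\|E\|)^2 \leq 4$.
\QED

We next construct vectors to which this lemma applies. We use the half-integer frequencies
\[ K = \Big\{ \frac{1}{2}, \frac{3}{2}, \ldots, m-\frac{1}{2} \Big\} \:, \qquad
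K_+ = \Big\{ k \in K \,\Big|\, k < \frac{m}{2} \Big\} \:, \qquad
e_k(x) = e^{2 \pi i k x/m} \:. \]
For integers $x$ we have $\overline{e_k(x)} = e_{m-k}(x)$. Moreover, for $k,l \in K$ and for integers
$0<|\xi|<m$,
\beq \label{orth}
\sum_{x=0}^{m-1} e_k(x)\, \overline{e_l(x)} = m\, \delta_{kl} \:, \qquad
\sum_{k \in K} e_k(\xi) = 0 \:.
\eeq

\begin{Lemma} \label{lemmamargin}
Let $m \equiv 3 \pmod 6$, $m \geq 9$ and $r \geq C (\log m)^3$. Then there are
$k_1, \ldots, k_r \in K_+$, not necessarily distinct, such that the unit vectors
\[ h_x = r^{-1/2}\, \big( e_{k_1}(x), \ldots, e_{k_r}(x) \big) \:, \qquad x=0, \ldots, m-1 \:, \]
satisfy for all $x \neq y$ the inequalities
\[ |\re (h_x|h_y)| \geq \frac{1}{10} \:, \qquad |\im (h_x|h_y)| \geq \frac{1}{20 \log m} \:. \]
\end{Lemma}
\Proof Summing a geometric series gives
$\sum_{\xi=1}^{m-1} \overline{e_k(\xi)} = -i \cot(\pi k/m)$ for $k \in K$. By Fourier inversion,
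\[ \frac{2}{m} \sum_{k \in K_+} \cot \Big( \frac{\pi k}{m} \Big)\, \im e_k(\xi) = 1
\qquad \text{for} \quad \xi = 1, \ldots, m-1 \:. \]
The coefficients $\frac{2}{m} \cot (\pi k/m)$ are positive, and their sum $Z$ satisfies
\[ Z \;\leq\; \frac{2}{\pi} \sum_{k \in K_+} \frac{1}{k} \;\leq\; \frac{2}{\pi}\, (2 + \log m)
\;\leq\; 2 \log m \:. \]
Dividing by $Z$, we obtain a probability distribution on $K_+$ under which $\im e_k(\xi)$ has
the mean $1/Z$ for each of these~$\xi$.

Note that $m/6 \in K_+$. We let the random frequency $k$ be equal to $m/6$ with probability $4/5$,
and otherwise we draw it from the above distribution. Then
\[ \mathbb{E}\, e_k(\xi) = \frac{4}{5}\, e^{i \pi \xi/3} + \frac{1}{5}\, z(\xi)
\qquad \text{with} \quad |z(\xi)| \leq 1 \:, \quad \im z(\xi) = \frac{1}{Z} \:. \]
The real part has absolute value at least $1/5$. The imaginary part equals $1/(5Z)$ if $3$
divides $\xi$. Otherwise its absolute value is at least $(2\sqrt{3}-1)/5$. In both cases its
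absolute value is at least $1/(10 \log m)$.

Let $k_1, \ldots, k_r$ be independent copies of~$k$. For $x<y$, the product $(h_x|h_y)$ is the average of
the $e_{k_j}(y-x)$. By Hoeffding's inequality, the probability that the real or imaginary part
of one of these $m-1$ averages deviates from its mean by more than $1/(20 \log m)$ is at most
$4m \exp(-r/(800 (\log m)^2))$. This is less than one if $C$ is large.
\QED

\section{Construction of Almost Minimizing Projectors} \label{sec6}
For distinct frequencies $l_1, \ldots, l_d \in K$ and signs $\epsilon_1, \ldots, \epsilon_d$, we
consider the unit vectors
\[ \alpha_x = d^{-1/2}\, \big( \epsilon_1 e_{l_1}(x), \ldots, \epsilon_d\, e_{l_d}(x) \big) \in \C^d \:,
\qquad x = 0, \ldots, m-1 \:. \]
By~\eqref{orth},
\beq \label{tight}
\sum_x \alpha_x \alpha_x^\dagger = \frac{m}{d}\, \1 \:.
\eeq
We set $\delta = 5 \sqrt{(\log m)/d}$.

\begin{Lemma} \label{lemmaframe}
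Suppose that $K' \subset K$ has at least $d$ elements, and that for each $0<\xi<m$ the average
of $e_l(\xi)$ over $l \in K'$ has absolute value at most $2/\sqrt{d}$. Let $W$ be a set of
at most $2m$ unit vectors in $\C^d$. Then the $l_j \in K'$ and the signs can be chosen such that
\[ |(\alpha_x|\alpha_y)| \leq \delta \quad \text{for $x \neq y$}\:, \qquad
|(\alpha_x|w)| \leq \delta \quad \text{for all $x$ and all $w \in W$} \:. \]
\end{Lemma}
\Proof The product $(\alpha_x|\alpha_y)$ is the average of the $e_{l_j}(y-x)$ and does not depend on the
signs. We draw the $l_j$ from $K'$ without replacement. By Hoeffding's inequality, with probability
at least $1-4/m$ all the real and imaginary parts of these averages are within
$2\sqrt{(\log m)/d}$ of their means. This gives the first bound.

We now fix the $l_j$ and choose the signs independently and uniformly. Each product
$(\alpha_x|w)$ has the form $\sum_j \epsilon_j c_j$ with $\sum_j |c_j|^2 = 1/d$. Its real part exceeds
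$3\sqrt{(\log m)/d}$ in absolute value with probability at most $2m^{-9/2}$, and the same holds for its imaginary part.
There are at most $4m^2$ such events, so the second bound holds with positive probability.
\QED

The next proposition is our main construction.
\begin{Prp} \label{prpmain}
Let $m \equiv 3 \pmod 6$ and $d^{3/2} \leq m \leq \exp(c d^{1/3})$. Set
\[ \beta = 1600\, \delta \log m = 8000\, (\log m)^{3/2}\, d^{-1/2} \:. \]
Then there are Hermitian $d \times d$-matrices $X_0, \ldots, X_{m-1}$, each with at most one
positive and one negative eigenvalue, which have the following properties:
\begin{description}
\item[(i)] $\sum_x X_x = \frac{m}{d}\, \1$.
\item[(ii)] For $x \neq y$, the matrices $X_x$ and $X_y$ are spacelike separated, and
$|X_x X_y| \leq 4 \beta^2$.
\item[(iii)] $\Lag(X_x, X_x) \leq \frac{1}{2}(1 + C\beta)$ and $\|X_x\| \leq 4$.
\end{description}
\end{Prp}
\Proof We take $c$ so small that $\beta \leq 1$ and that Lemma~\ref{lemmamargin} applies with
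$r = \lfloor d/2 \rfloor$. Let $k_j$ and $h_x$ be as in that lemma, and set $u_x = u(h_x)$ and
$v_x = v(h_x)$.

Let $K'$ be obtained from $K$ by removing all the frequencies $k_j$ and $m-k_j$.
At most $d$ elements are removed. Hence $K'$ has at least $m-d \geq d$ elements, and by~\eqref{orth} the
averages of $e_l(\xi)$ over $K'$ are bounded by $d/(m-d) \leq 2/\sqrt{d}$. We choose the $\alpha_x$ by
Lemma~\ref{lemmaframe}, where $W$ consists of all the $u_y$ and~$v_y$. We define
\[ \Psi_x = \big( \alpha_x + \sqrt{\beta}\, u_x,\; \sqrt{\beta}\, v_x \big) \:, \qquad
X_x = \Psi_x \sigma \Psi_x^\dagger \:. \]

To prove {\bf (i)}, we multiply out,
\[ X_x = \alpha_x \alpha_x^\dagger + \sqrt{\beta}\, \big( \alpha_x u_x^\dagger + u_x \alpha_x^\dagger \big)
+ \beta\, \big( u_x u_x^\dagger - v_x v_x^\dagger \big) \:. \]
The components of $u_x$ have the frequencies $k_j$ and $m-k_j$, whereas those of $\alpha_x$ have
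frequencies in~$K'$. Thus by~\eqref{orth}, the second term sums to zero over~$x$.
According to~\eqref{uv}, the non-zero entries of the third term are multiples of
$e_{k_i}(x)\, \overline{e_{m-k_j}(x)}$ or of their complex conjugates. They also sum to zero, because
$k_i < m/2 < m-k_j$. Now {\bf (i)} follows from~\eqref{tight}.

For $x \neq y$ and $\zeta = (h_x|h_y)$, we have
\[ \Psi_x^\dagger \Psi_y - \beta\, G(\zeta) =
\begin{pmatrix} (\alpha_x|\alpha_y) & 0 \\ 0 & 0 \end{pmatrix}
+ \sqrt{\beta} \begin{pmatrix} (\alpha_x|u_y) & (\alpha_x|v_y) \\ 0 & 0 \end{pmatrix}
+ \sqrt{\beta} \begin{pmatrix} (u_x|\alpha_y) & 0 \\ (v_x|\alpha_y) & 0 \end{pmatrix} . \]
The right side has norm at most $(1+2\sqrt{2})\, \delta \leq 4 \delta$. By Lemma~\ref{lemmamargin},
\[ \frac{4 \delta}{\beta} = \frac{1}{400 \log m} \;\leq\; \frac{1}{2}\, |\re \zeta\, \im \zeta| \:. \]
Hence Lemma~\ref{lemmastable} gives {\bf (ii)}.

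Finally, $-\beta\, \1 \leq X_x \leq 4 \cdot \1$, and the trace
$t = 1 + 2 \sqrt{\beta}\, \re (\alpha_x|u_x)$ of $X_x$ satisfies $|t-1| \leq 2 \delta \leq \beta$. Thus the
two non-trivial eigenvalues of $X_x$ are $t+b$ and $-b$ with $0 \leq b \leq \beta$. It follows that
$\Lag(X_x,X_x) = \frac{1}{2}\, t^2 (t+2b)^2$, which gives {\bf (iii)}.
\QED

\noindent {\em Proof of~\eqref{upper}.}
As explained in Section~\ref{sec5}, we may take $n=1$ and $f=d$.

If $d \leq m \leq 2 d^{3/2}$, we apply Lemma~\ref{lemmaframe} with $K'=K$ and set
$F_x = \frac{d}{m}\, \alpha_x \alpha_x^\dagger$. By~\eqref{tight}, we have $\sum_x F_x = \1$ and
$\sum_y |(\alpha_x|\alpha_y)|^2 = m/d$. The corresponding fermionic projector has the action
\[ \frac{d^4}{2m^4} \sum_{x,y} |(\alpha_x|\alpha_y)|^4 \;\leq\;
S_0 \Big( 1 + \delta^2\, \frac{m}{d} \Big) \;\leq\; S_0 \Big( 1 + \frac{50 \log m}{\sqrt{d}} \Big) \:. \]

If $m > 2d^{3/2}$, we choose $m' \equiv 3 \pmod 6$ with $m-5 \leq m' \leq m$ and apply
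Proposition~\ref{prpmain} to~$m'$. We set $F_x = \frac{d}{m'} X_x$ at $m'$ points and $F_x=0$ at the
others. Then $\sum_x F_x = \1$, and all terms of the action with $x \neq y$ vanish. The action is
at most $S_0\, (m/m')^3 (1+C\beta)$. This gives~\eqref{upper} and completes the proof of
Theorem~\ref{thm1}.
\QED

\section{A Self-Similar Construction} \label{sec7}
In this section we prove the upper bound in Theorem~\ref{thm3}, again for $n=1$ and $f=d$.
We choose $q \equiv 3 \pmod 6$ with $\frac{c}{2}\, d^{1/3} \leq \log q \leq c\, d^{1/3}$. Here $c$ is so small
that~\eqref{upper} holds up to $m=q$, and that Lemma~\ref{lemmamargin} applies to $q$ points with
$r = \lfloor d/2 \rfloor - 1$. For $m \leq q$, the claim follows from~\eqref{upper}. We may thus assume
that $m>q$.

Set $\omega(h,h') = \im (h|h')$ and $\theta = 1/(400 \log q)$. Lemma~\ref{lemmamargin} gives unit vectors
$h_0, \ldots, h_{q-1} \in \C^r$ with $|\omega(h_j, h_{j'})| \geq 20\, \theta$ for $j \neq j'$.
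We iterate this configuration in the Heisenberg group. This costs only one additional dimension, whatever the
number of iterations.

\begin{Lemma} \label{lemmaiterate}
For every $s \geq 1$ there are $q^s$ unit vectors in $\C^{r+1}$ such that the scalar product $\zeta$
of any two of them satisfies $|\re \zeta\, \im \zeta| \geq \theta^{2s+1}$.
\end{Lemma}
\Proof We endow $\C^r \times \R$ with the group law
\[ (h,t)\,(h',t') = \big( h+h',\: t+t'+\omega(h,h') \big) \:. \]
For $g=(h,t)$ and $g'=(h',t')$, the last component of $g^{-1} g'$ is
\[ V(g,g') = t'-t-\omega(h,h') \:. \]
Thus $V$ is invariant under left translations. The automorphism $(h,t) \mapsto (\theta h, \theta^2 t)$
multiplies $V$ by~$\theta^2$.

To a word $(j_1, \ldots, j_s)$ in the letters $0, \ldots, q-1$ we assign the product
\[ (\theta h_{j_1}, 0)\, (\theta^2 h_{j_2}, 0) \cdots (\theta^s h_{j_s}, 0) \:. \]
Every such product $(h,t)$, of any length, satisfies $\|h\| \leq 2 \theta$ and $|t| \leq 4 \theta^2$.
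Suppose that two words first differ at the position $i$, where they have the letters $j \neq j'$.
We cancel the common factors and apply the inverse automorphism $i$ times. This leaves two elements
of the form
\[ \big( h_j + h,\: t + \omega(h_j, h) \big) \qquad \text{and} \qquad
\big( h_{j'} + h',\: t' + \omega(h_{j'}, h') \big) \:, \]
where $(h,t)$ and $(h',t')$ are the products assigned to the remaining letters.
The last components are at most $3 \theta$ in absolute value. Hence for these two elements,
\[ |V| \;\geq\; 20 \theta - (4 \theta + 4 \theta^2) - 6 \theta \;\geq\; 9 \theta \:. \]
For the two original products, it follows that $|V| \geq 9\, \theta^{2i+1} \geq 9\, \theta^{2s+1}$.

We now map $(h,t)$ to the vector $(1+it, \overline{h}) \in \C^{r+1}$. The scalar product of two such
vectors has imaginary part $V$ and real part at least $0.99$. Their squared norms are at most $1.01$.
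Normalizing the vectors gives the result.
\QED

Let $s$ be minimal with $q^s \geq m$, so that $s \leq 2 \log m/\log q$. Set
$\gamma = \theta^{2s+1}/4$. We take $m$ of the vectors of Lemma~\ref{lemmaiterate} and form
$u_x, v_x \in \C^d$ by~\eqref{uv}, which is possible since $2(r+1) \leq d$. For $0 \leq t \leq \gamma$ we set
\[ X_x(t) = (1+t)\, u_x u_x^\dagger - v_x v_x^\dagger \:. \]
This matrix has the form~\eqref{Xrep} with $\Psi = (\sqrt{1+t}\, u_x, v_x)$. The factors $\sqrt{1+t}$
change the matrices $G(\zeta)$ by at most $2 \gamma$ in norm. By Lemma~\ref{lemmastable}, the matrices
$X_x(t)$ and $X_y(t')$ are spacelike separated for all $x \neq y$ and all $t,t' \in [0,\gamma]$.

We use $N = m-d^2+1$ of the points to carry the trace. Note that $N \geq m/2$, since $m>q \geq 2d^2$ for large~$d$.
At these points we set
\[ F_x = \frac{d}{N \gamma}\, X_x(\gamma) \:. \]
Their sum has trace $d$, so it differs from $\1$ by a traceless Hermitian matrix.

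The other $d^2-1$ points will correct the sum without contributing to the action. At these points,
the matrices $X_x(0)$ lie in the unitary orbit $\mathcal{O}$ of $\diag(1,-1,0,\ldots,0)$. This orbit is a connected real
analytic manifold which spans the traceless Hermitian matrices. A linear functional which vanishes on a
non-empty open subset of $\mathcal{O}$ vanishes on all of $\mathcal{O}$. Hence every such subset spans the
traceless matrices as well. For $n=1$, spacelike separation is an open condition. We can therefore
move these $d^2-1$ matrices within $\mathcal{O}$, one after the other, so that they become a basis $(Y_x)$ of the
traceless Hermitian matrices while all pairs of distinct points remain spacelike separated.
We then set $F_x = c_x Y_x$, with real coefficients $c_x$ chosen such that $\sum_{x \in M} F_x = \1$.

Real factors do not affect the vanishing of the Lagrangian, and $\Lag(Y_x,Y_x)=0$. Thus only the
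diagonal terms of the first $N$ points contribute, and
\[ J(d,m) \;\leq\; N \Big( \frac{d}{N \gamma} \Big)^4\, \frac{\gamma^2 (2+\gamma)^2}{2}
\;\leq\; C\, \frac{d^4}{m^3}\, \theta^{-4s-2} \:. \]
Since $\log (1/\theta) \leq C \log d$ and $1 \leq s \leq C d^{-1/3} \log m$, this completes the proof of
Theorem~\ref{thm3}.

\section{Minimizers of the Causal Action Principle} \label{sec8}
It remains to prove Theorem~\ref{thm4}. We first estimate the size of the matrices in terms of the constraint.
The operator which exchanges the two factors of $\C^f \otimes \C^f$ has Hilbert--Schmidt norm $f$,
and its trace against $X \otimes X$ equals $\Tr (X^2)$. Hence for a measure $\rho$ of bounded support,
\beq \label{Tlower}
\T[\rho] \;\geq\; \iint (\Tr XY)^2\, d\rho\, d\rho
= \Big\| \int X \otimes X\, d\rho \Big\|_\HS^2
\;\geq\; \frac{1}{f^2} \Big( \int \Tr (X^2)\, d\rho \Big)^2 .
\eeq
By monotone convergence, the resulting lower bound on $\T[\rho]$ holds for every~$\rho$.
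Since $(\Tr X)^2 \leq n \Tr (X^2)$ on $\F$, admissible measures can exist only if $\kappa \geq (nf)^{-2}$.
Moreover, every admissible measure satisfies $\int \|X\|^2\, d\rho \leq f \sqrt{\kappa}$. Thus
Proposition~\ref{prpcover} applies with $B = (f+\kappa)^2$. Its part~{\bf (ii)} gives the lower bound
in~\eqref{stretched}.

For the upper bound, we choose a small constant $c_1>0$ and a number $m \equiv 3 \pmod 6$ with
$c_1 \Lambda/2 \leq \log m \leq c_1 \Lambda$. If the constant in the hypothesis
$\Lambda \geq C \log (f+\kappa)$ is large in terms of $c_1$, then $m \geq f^3$. Hence Proposition~\ref{prpmain}
applies with $d = \lfloor f/n \rfloor$. Let $\rho$ be the normalized counting measure on the matrices
$\frac{1}{n} X_x \otimes \1_n$, extended by zero from $\C^{nd}$ to~$\C^f$. By that proposition, the mean trace
equals one, $\Act[\rho] \leq C/m$, and
\[ \T[\rho] \;\leq\; \frac{C}{m} + C \beta^4 \;\leq\; \frac{C}{f^3} + C c_1^6\: \frac{\Lambda^6}{f^2} \:. \]
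The constants in these estimates do not depend on~$c_1$. Since
$f^{-2} \leq \Lambda^6/f^2 \leq \kappa$, the measure is admissible if $c_1$ is small and $f$ is large.
This proves the upper bound in~\eqref{stretched} with $c = c_1/8$.

Finally, let $\rho$ be admissible with $\Act[\rho] \leq e^{-2c\Lambda}$. Suppose that its support is covered by
$N$ sets of diameter at most $1/(16n^2)$. By Proposition~\ref{prpcover}~{\bf (i)}, the number $N$ is at least
a constant multiple of $(f+\kappa)^{-4}\, e^{2c\Lambda}$. If the constant in the hypothesis on $\Lambda$ is large, it follows that
$N \geq e^{c \Lambda}$. The image of an $\ell$-Lipschitz map on $[0,1]^D$ is covered by
$\lceil 16 n^2 \ell \rceil^D \leq (17 n^2 \ell)^D$ such sets. This gives~\eqref{dim} and completes the proof.

\end{document}
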